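# Stability and the sign of the $D$-term of $Q$-balls without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mai and Schweitzer proved that the constant $d_1$ ("$D$-term") is negative for $Q$-balls with a radial profile. We remove the symmetry assumption. For any number of scalar fields and any potential, we derive a sum rule which relates $d_1$ to the second variation of the energy. It gives $d_1<-\frac5{18}Q^2$ for every classically stable $Q$-ball with one or two conserved charges, whatever its shape. Neither hypothesis can be omitted. The sextic model of Mai and Schweitzer has, at every allowed frequency, unstable non-spherical solutions with positive $d_1$ of order $Q^4$. With sufficiently many charges, purely scalar theories have classically stable $Q$-balls with $d_1>0$.

## I. Introduction

The constant $d_1=\frac54D$ measures the second moment of the pressure inside a particle [1,2]. It is negative in most models of hadrons, and this sign has often been attributed to stability.

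A rigorous result was obtained by Mai and Schweitzer [3] for $Q$-balls [4,5]. They proved $d_1<0$ for all solutions $e^{i\omega t}\phi(r)$ of a complex scalar theory, whether stable or not. Later work treated radial excitations and $Q$-clouds [6], and gauged solitons [7]. Identities for $d_1$ which need no symmetry were derived in [8], extending [9], but they do not fix its sign.

It is now known that stability alone does not imply $d_1<0$: the hydrogen atom is a counterexample [10]. Freese [11] traced its positive sign to the vector field, and found that scalar exchange contributes negatively. For scalar solitons, the sign proofs known to us require a radial profile. Absolute energy minimizers with one charge are radial, but with two charges the general symmetry theorem gives only an axis of symmetry [12].

In this work we treat scalar solitons of arbitrary shape, and prove three statements.

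**(A)** Every classically stable $Q$-ball with one or two charges satisfies
$$d_1<-\tfrac5{18}\,Q^2 .\tag{1}$$
More generally, (1) holds for every solution with at most two negative modes, and for stable solutions with any number of charges whose centers lie on a line.

**(B)** In the model of [3], for every $\omega_{\min}<\omega<\omega_{\max}$, there are smooth, exponentially localized solutions with arbitrarily large $Q$ and $d_1\ge c\,Q^4$, where $c>0$.

**(C)** There is a theory of finitely many massive scalar fields, with canonical kinetic terms and a smooth potential that is positive away from the vacuum, which has a classically stable $Q$-ball with $d_1>0$.

Sec. II contains the definitions. Secs. III, IV and V prove (A), (B) and (C), and Sec. VI concludes. Two estimates needed for (B) are proved in the Appendices.

## II. $Q$-balls of arbitrary shape

Let $\Phi$ have finitely many real components, with
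$$\mathcal L=\tfrac12\,\partial_\mu\Phi\cdot\partial^\mu\Phi-V(\Phi).$$
The potential is smooth, $V(0)=0$, and $V$ is invariant under the rotations generated by commuting antisymmetric matrices $J_1,\dots,J_K$. By a $Q$-ball we mean a smooth nonzero solution $\Phi=e^{t\Omega}\phi(x)$ with $\Omega=\sum_a\omega_aJ_a$. Thus
$$\Delta\phi=W'(\phi),\qquad W=V-\tfrac12|\Omega\phi|^2 .\tag{2}$$
We assume $\int(1+r^2)(|\phi|^2+|\nabla\phi|^2+|V|)<\infty$, so that $d_1$ exists. Integrals are over $\mathbb R^3$ unless indicated.

The charges are $Q_a=\int\rho_a$, with $\rho_a=J_a\phi\cdot\Omega\phi$. In (1), $Q$ is the charge of any combination $J$ of the generators with $\|J\|\le1$. For one complex field this is the charge of [3]. For two complex fields with independent phases one may take $Q=|Q_1|+|Q_2|$.

### A. Stability criteria

Minimizing the energy over $\partial_t\Phi$ at fixed charges gives
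$$E_Q[\phi]=\int\left(\tfrac12|\nabla\phi|^2+V\right)+\tfrac12\,\mathbf Q^T\mathcal I^{-1}\mathbf Q,\qquad \mathcal I_{ab}=\int J_a\phi\cdot J_b\phi .$$
Generators which annihilate $\phi$ are discarded, so $\mathcal I$ is invertible. With $\mathcal F=\frac12|\nabla\phi|^2+W$ we have
$$E_Q=\int\mathcal F+\boldsymbol\omega\cdot\mathbf Q+\tfrac12(\mathbf Q-\mathcal I\boldsymbol\omega)^T\mathcal I^{-1}(\mathbf Q-\mathcal I\boldsymbol\omega).$$
At a solution, the second variation in the direction $\eta$ is therefore
$$\delta^2E_Q=H[\eta]+\mathbf q^T\mathcal I^{-1}\mathbf q,\qquad H[\eta]=\int\left(|\nabla\eta|^2+\eta\cdot W''(\phi)\eta\right),\tag{3}$$
where $q_a$ is the first variation of $\int\rho_a$.

Following [4], we call the solution *classically stable* if (3) is non-negative for all compactly supported $\eta$. This includes all absolutely stable and meta-stable solutions. The *number of negative modes* is the largest dimension of a space of such $\eta$ on which $H$ is negative definite. By (3), a stable solution has at most $K$ negative modes.

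### B. The stress tensor and its moments

As in [3] we use the canonical stress tensor. With $M$ the mass,
$$T_{ij}=\partial_i\phi\cdot\partial_j\phi-\delta_{ij}\mathcal F,\qquad d_1=\tfrac5{12}MS,\qquad S=\int r^2\,{\rm tr}\,T .\tag{4}$$
For radial fields this is the definition $d_1=5\pi M\int dr\,r^4p(r)$ of [3].

Eq. (2) implies $\partial_jT_{ij}=0$. Hence $\int T_{ij}\partial_jY_i=0$ for every polynomial vector field $Y$ of degree at most three [8,9]. Linear and quadratic $Y$ give $\int T_{ij}=\int x_kT_{ij}=0$. So $S$ is independent of the origin, and
$$M=\int|\Omega\phi|^2+\tfrac13\int|\nabla\phi|^2 .\tag{5}$$

Take cylindrical coordinates $(r_\perp,\vartheta,z)$ about any axis, and put $t_\perp=\int r_\perp^2T_{\perp\perp}$, $t_z=\int r_\perp^2T_{zz}$. The choices $Y=r_\perp^2x_\perp,\ z^3e_z,\ z^2x_\perp,\ r_\perp^2z\,e_z$ yield
$$\int r_\perp^2T_{\vartheta\vartheta}=-3t_\perp,\qquad \int z^2T_{zz}=0,\qquad \int z^2(T_{\perp\perp}+T_{\vartheta\vartheta})=-2\int zr_\perp T_{\perp z}=t_z .\tag{6}$$
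Define the non-negative integrals
$$I_\perp=\int r_\perp^2|\partial_{r_\perp}\phi|^2,\qquad I_\vartheta=\int|\partial_\vartheta\phi|^2,\qquad I_z=\int r_\perp^2|\partial_z\phi|^2 .$$
Since $\mathcal F$ cancels in differences of diagonal components, (6) gives
$$S=2(t_z-t_\perp)=2(I_z-I_\perp),\qquad 4t_\perp=I_\perp-I_\vartheta .\tag{7}$$
Without spherical symmetry, $d_1$ is thus a difference of two positive terms.

### C. The ground state of the sextic model

The model of [3] has one complex field and
$$V_0=a_2|\Phi|^2-a_4|\Phi|^4+a_6|\Phi|^6,\qquad a_i>0,\quad 4a_2a_6>a_4^2 .$$
Here $\omega_{\max}^2=2a_2$ and $\omega_{\min}^2=2a_2-a_4^2/(2a_6)$. We use the following facts, proved in [13,14] for all $\omega$ between these limits.

* There is a positive radial solution $U$, with $U'<0$ for $r>0$. It decays exponentially and depends smoothly on $\omega$.
* $L_+=-\Delta+W''(U)$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_iU$.
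* $L_-=-\Delta+W'(U)/U$ is non-negative, with kernel spanned by $U$.
* $\int U^2\to\infty$ as $\omega\to\omega_{\min}$.

## III. The sign of $d_1$

We test stability with conformal vector fields and add the results. This device is familiar from Xin's theorem on harmonic maps from spheres [15]. The new point is that a sum over two special conformal generators produces $d_1$.

### A. A sum rule

Let $X$ be a smooth, compactly supported vector field, and $A_{ij}=\partial_jX_i$. Define $\phi_\tau(x+\tau X(x))=\phi(x)$. With $g=T+\mathcal F\,\mathbb 1$, a change of variables gives
$$\int\mathcal F[\phi_\tau]=\int\Big\{\tfrac12{\rm tr}\big[(1+\tau A^T)^{-1}g\,(1+\tau A)^{-1}\big]+W\Big\}\det(1+\tau A).$$
Because $\phi$ is a critical point, the second derivative at $\tau=0$ equals $H[X\cdot\nabla\phi]$. We denote it by $H_X$. Expanding, we find
$$H_X=\int\Big\{{\rm tr}(A^TTA)+2\,{\rm tr}(TA^2)-2\,{\rm tr}A\;{\rm tr}(TA)+\mathcal F\big[{\rm tr}(A^TA)+{\rm tr}A^2-({\rm tr}A)^2\big]\Big\}.\tag{8}$$
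For this deformation $q_a=\int\rho_a\,{\rm div}X$.

We may also use quadratic polynomials $X$. Cutting such a field off smoothly at a large radius preserves the bound $|A|\le C(1+r)$. So $H_X$ and $q_a$ converge when the cutoff is removed.

Consider now
$$X=(b\cdot x)\,x-\tfrac12r^2b+\alpha x .\tag{9}$$
Then $A=\mu\mathbb 1+B$, with $\mu=b\cdot x+\alpha$ and $B=xb^T-bx^T$. Using $3\mathcal F=|\nabla\phi|^2-{\rm tr}\,T$, Eq. (8) becomes
$$H_X=\int\Big\{{\rm tr}(TB^2)-\mu^2\big(|\nabla\phi|^2+2\,{\rm tr}\,T\big)\Big\}.\tag{10}$$

Let $H_1,H_2$ be the values for $\alpha=0$ and $b=e_1,e_2$, the two directions perpendicular to the axis. Summing over them gives $\sum\mu^2=r_\perp^2$ and
$$\sum B^2=-z\,(xe_z^T+e_zx^T)-r^2(\mathbb 1-e_ze_z^T).$$
By (6),
$$\int{\rm tr}\Big(T\sum B^2\Big)=t_z-(t_z-2t_\perp)=2t_\perp,\qquad \int r_\perp^2\,{\rm tr}\,T=t_z-2t_\perp .$$
With (7) we obtain
$$H_1+H_2=4t_\perp-2(t_z-t_\perp)-(I_\perp+I_\vartheta+I_z)=2I_\perp-2I_\vartheta-3I_z .$$
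Eliminating $I_z$ from (7) yields the sum rule
$$d_1=-\frac{5M}{18}\,\big(I_\perp+2I_\vartheta+H_1+H_2\big).\tag{11}$$
It holds for every solution and every axis.

### B. Proof of (A)

**Step 1.** We find an axis for which $H_1,H_2\ge0$.

Suppose first that there are at most two negative modes. Choose the origin so that $\int x|\nabla\phi|^2=0$. The zeroth and first moments of $T$ vanish, so (10) takes the form
$$H_X=\mathcal H(b)-\alpha^2\int|\nabla\phi|^2,$$
where $\mathcal H$ is a quadratic form on $\mathbb R^3$. The dilatation accounts for one negative mode, so $\mathcal H$ has at most one negative eigenvalue. We take the axis along an eigenvector of its lowest eigenvalue. This case includes all stable solutions with $K\le2$.

Suppose instead that the solution is stable and the centers of charge lie on a line, in the sense that $\int x_\perp\rho_a=0$ for all $a$. Take this line as the axis. For $b=e_1,e_2$ we have $q_a=3\int\rho_a\,b\cdot x=0$, and (3) gives $H_1,H_2\ge0$.

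**Step 2.** Integration by parts gives Hardy's inequality in the form
$$I_\perp-\int|\phi|^2=\int|r_\perp\partial_{r_\perp}\phi+\phi|^2>0 .$$
It is strict because a smooth nonzero field cannot be proportional to $1/r_\perp$.

**Last step.** The Cauchy–Schwarz inequality and (5) give
$$Q^2\le\int|\phi|^2\int|\Omega\phi|^2<M\int|\phi|^2 .$$
Hence (11) implies $-d_1\ge\frac5{18}MI_\perp>\frac5{18}Q^2$. This proves (A).

Stable solutions with two charges need not be radial. The simplest example consists of two uncoupled stable $Q$-balls at different positions. Statement (A) allows any interaction potential between the fields.

## IV. Unstable $Q$-balls with positive $d_1$

We now prove (B). The solutions resemble a wheel, with spokes under tension and a rim under compression, built from copies of $\pm U$.

Wheel-shaped solutions of scalar field equations are due to Musso, Pacard and Wei [16], and more general networks were constructed in [17]. We use their design and their reduction method. To evaluate $d_1$ we need estimates which hold at fixed spacing, uniformly in the number of balls, so we give the full argument.

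We take $\phi$ real and rescale lengths so that $W=\frac12\phi^2+O(\phi^4)$. The radial equation gives $U=c_\infty e^{-r}/r+O(e^{-2r})$ with $c_\infty>0$, and this expansion may be differentiated. The force between two distant balls will turn out to be
$$f(s)=4\pi c_\infty^2\,(1+s)\,e^{-s}/s^2 .$$

Let $\ell$ be large, $\delta=e^{-\ell/100}$, and let $n\ge e^\ell$ be an integer. In this section and the Appendices, all constants and error terms are uniform in $n$, and $o(1)$ refers to $\ell\to\infty$.

### A. The configuration

Put $\theta=\pi/8$, $\mathbf u=(\cos\theta,\sin\theta,0)$ and $\mathbf t=(-\sin\theta,\cos\theta,0)$. Define $\Lambda(L)$ by $f(\Lambda)=2\sin\theta\,f(L)$. Then
$$\Lambda=L+c_0+O(L^{-1}),\qquad\Lambda'=1+O(L^{-2}),\qquad c_0=-\ln(2\sin\theta)>0 .$$
Let $m$ be the integer nearest to $(n-\frac12)\ell/(\Lambda(\ell)\sin\theta)$.

A spoke consists of points $s_0,\dots,s_m$ on the positive $x_1$-axis. Half a side of the rim consists of $p_0=s_m,p_1,\dots,p_n$. We set
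$$|s_0|=\frac{L+\gamma_0}{2\sin\theta},\qquad s_i-s_{i-1}=(\Lambda(L)+\gamma_i)\,e_1,\qquad p_j-p_{j-1}=(L+\alpha_j)\,\mathbf t+\beta_j\mathbf u .$$
Here $\alpha_1=0$, and the other $2n+m$ parameters $\alpha_j,\beta_j,\gamma_i$ range over $[-\delta,\delta]$.

We determine $L$ by requiring $\mathbf t\cdot p_n=0$, that is,
$$m\sin\theta\,\Lambda(L)-(n-\tfrac12)L=\sum_j\alpha_j-\tfrac12\gamma_0-\sin\theta\sum_{i\ge1}\gamma_i .$$
The left side is $O(\ell)$ at $L=\ell$. Its derivative for $|L-\ell|\le1$ is $-(nc_0/\ell)(1+o(1))$. The right side is $O(n\delta)$. So this interval contains a unique solution $L=\ell+O(\ell\delta)$, which is continuous in the parameters.

Assign the sign $+1$ to each $s_i$ and $(-1)^j$ to $p_j$. Repeated reflection in the lines along $e_1$ and $\mathbf u$ produces an octagonal wheel of points $y_a$ with signs $\sigma_a$. Two points are *linked* if they are consecutive on a spoke, on the rim, or on the hub formed by the eight images of $s_0$.

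Let $r_{ab}=|y_a-y_b|$, and let $g_{ab}$ be the number of links in a shortest path from $a$ to $b$. Links have length $\ell+O(1)$, and no three of them form a triangle. Moreover,
$$r_{ab}\ge g_{ab}\,\ell/C,\qquad r_{ab}\ge1.1\,\ell\quad\text{for unlinked pairs}.\tag{12}$$
When all parameters vanish this is elementary: spokes and sides are straight, the smallest angle is $3\pi/8$, and $2\sin(3\pi/16)>1.11$. Varying the parameters changes each link vector by $o(1)$, and hence $r_{ab}$ by $o(g_{ab})$. This preserves (12).

### B. Forces

Write $U_a=U(x-y_a)$. Let $Z_a$ be $\nabla U_a$ multiplied by a fixed non-negative radial cutoff supported in the unit ball about $y_a$. In App. A we construct a field $\phi=\sum\sigma_aU_a+\psi$, with small $\psi$, and vectors $c_a$ such that
$$-\Delta\phi+W'(\phi)=\sum_ac_a\cdot Z_a .\tag{13}$$
The field depends continuously on the parameters and has the symmetries of the wheel.

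Let $\mathcal V_a$ be the set of points whose nearest center is $y_a$. Let $\Gamma_{ab}$ be the common face of $\mathcal V_a$ and $\mathcal V_b$, with normal $n_{ab}=(y_b-y_a)/r_{ab}$. Define
$$F_{ab}=-\int_{\Gamma_{ab}}Tn_{ab}=-F_{ba},\qquad F_a=\sum_bF_{ab} .$$
By (13) and the divergence theorem, $F_a=\int(c_a\cdot Z_a)\nabla\phi$. On the support of $Z_a$ we have $\nabla\phi=\sigma_a\nabla U_a+o(1)$, so $F_a=0$ implies $c_a=0$. Thus $\phi$ is an exact solution as soon as all $F_a$ vanish.

Put $f_{ab}=\sigma_a\sigma_bf(r_{ab})$ for linked pairs, and $f_{ab}=0$ otherwise. App. B shows that
$$F_{ab}=f_{ab}\,n_{ab}+\dots,\qquad\int_{\Gamma_{ab}}(x-y_a)\cdot Tn_{ab}=-\tfrac12r_{ab}f_{ab}+\dots,\tag{14}$$
with remainders bounded by $C\delta^2f(\ell)\,e^{-g_{ab}}$.

Now sum $F_a$ over a segment of a spoke or of a side of the rim. The internal forces cancel exactly. At most four links leave the segment, so there are $O(g^2)$ pairs with $g_{ab}=g$ which have exactly one point in it. The total force is therefore given by the outgoing links, up to $O(\delta^2f(\ell))$, *however long the segment is*.

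### C. Equilibrium

Since $f'/f=-1+O(1/\ell)$, the link from $p_{j-1}$ pushes on $p_j$ with the force
$$f(L)\Big[\big(1-(1+o(1))\alpha_j\big)\mathbf t+\frac{\beta_j}{L}\,\mathbf u+O(\delta^2)\Big].$$
The inward pull on $s_i$ is $2\sin\theta\,f(L)\,[1-\gamma_i+o(\delta)]$. For $i=0$ it is supplied by the two hub links. Consequently
$$\begin{aligned}
\mathbf t\cdot(F_{p_1}+\dots+F_{p_{j-1}})&=f(L)\,[\alpha_j+o(\delta)],&&2\le j\le n,\\
\mathbf u\cdot(F_{p_j}+\dots+F_{p_{n-1}}+\tfrac12F_{p_n})&=L^{-1}f(L)\,[\beta_j+o(\delta)],&&1\le j\le n,\\
e_1\cdot(F_{s_i}+\dots+F_{s_m})&=2\sin\theta\,f(L)\,[\gamma_i+o(\delta)],&&0\le i\le m .
\end{aligned}\tag{15}$$
The second line is half the force on the segment from $p_j$ to its mirror image.

Each of these $2n+m$ continuous functions has opposite signs on the two faces of the parameter cube where its own parameter equals $\pm\delta$. By the Poincaré–Miranda theorem they have a common zero.

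At this zero, taking differences in (15) shows that every force component appearing there vanishes. The remaining components vanish by reflection symmetry. We have obtained an exact solution for each $n\ge e^\ell$.

### D. The constant $d_1$

Let $R=|s_m|=(1+o(1))\,n\ell/\sin\theta$. Since $T$ is now conserved, (14) gives
$$\int_{\mathcal V_a}{\rm tr}\,T=-\tfrac12\sum_br_{ab}f_{ab}+O(\delta^2f(\ell)).$$
Replacing $r^2$ by $|y_a|^2$ in $\mathcal V_a$ changes $S$ by $O(R)$ per ball, because of the decay estimate (B1). Hence
$$S=-\sum_{\rm links}f_{ab}\,r_{ab}\,\frac{|y_a|^2+|y_b|^2}2+O(\delta^2f(\ell)\,nR^2)+O(nR).$$

The sum is a Riemann sum along the wheel. To leading order, a spoke has tension $2\sin\theta\,f(\ell)$ and contributes $-\frac23\sin\theta\,f(\ell)R^3$. A side of the rim has compression $f(\ell)$, length $2R\sin\theta$, and mean square radius $R^2(1-\frac23\sin^2\theta)$. Adding eight of each gives
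$$S=\tfrac{32}3\sin\theta\cos^2\theta\;f(\ell)R^3\,(1+o(1))+O(nR).\tag{16}$$

Fix $\ell$ so large that the $o(1)$ term is below $\frac12$ in modulus, and let $n\to\infty$. Then $S$ is positive and of order $n^3$. Both $M$ and $Q$ lie between positive multiples of $n$. So $d_1$ is positive and of order $Q^4$, which proves (B). By (A), these solutions are not classically stable.

## V. Stable $Q$-balls with positive $d_1$

To prove (C), we bind many stable $Q$-balls, each with its own charge, into an elastic body. We then add a small internal stress. If the body has size $R$, the balls contribute a negative term of order $R^3$ to $S$, while the stress contributes a positive term of order $R^5$.

### A. The solution

Choose $\omega$ in the sextic model with $dQ/d\omega<0$. This is possible because $Q\to\infty$ as $\omega\to\omega_{\min}$. For real variations of a single ball, (3) reads
$$h[\eta]=\langle\eta,L_+\eta\rangle+\frac{4\omega^2}{\|U\|_2^2}\langle U,\eta\rangle^2 .$$
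From $L_+\partial_\omega U=2\omega U$ we get
$$1+\frac{4\omega^2}{\|U\|_2^2}\langle U,L_+^{-1}U\rangle=\frac{dQ/d\omega}{\|U\|_2^2}<0 .$$
So the rank-one term removes the negative mode and creates no zero mode. This is the criterion of [4]. The essential spectrum is bounded away from zero, and therefore
$$h[\eta]\ge c\,\min_{t\in\mathbb R^3}\|\eta-t\cdot\nabla U\|_{H^1}^2 .\tag{17}$$

Let $\mathcal C=(-R,R)^3$ with integer $R$. For each of the $K=(2R+1)^3$ integer points $y$ of the closed cube, introduce a complex field $\Phi_y$ with its own U(1) symmetry. Set $\Phi_y=e^{i\omega t}U(x-y)$. These fields contribute $KS_U$ to $S$, where $S_U$ is the value for one ball.

Next let $\mathbf Y$ be the vector of the $2l+1$ real spherical harmonics of degree $l$, normalized to $|\mathbf Y|=1$. Take a nonzero smooth function $k$ with compact support in $(0,1)$, and put
$$\xi(x)=\sqrt\varepsilon\,R\,k(r/R)\,\mathbf Y(x/r).$$
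The vector field $\Delta\xi\cdot\nabla\xi$ is radial and spherically symmetric. Hence
$$\Delta\xi\cdot\partial_i\xi=\partial_iw\tag{18}$$
for a smooth function $w$ with compact support in $\mathcal C$.

Put $\mathcal F^\xi=\frac12|\nabla\xi|^2+w$ and $T^\xi_{ij}=\partial_i\xi\cdot\partial_j\xi-\delta_{ij}\mathcal F^\xi$. By (18), $T^\xi$ is conserved. By scaling, $w$, $\mathcal F^\xi$ and $T^\xi$ are $O(\varepsilon)$ uniformly in $R$. Eq. (7) gives the second moment
$$S_\xi=\frac{8\pi}5\,\varepsilon R^5\int_0^1ds\,s^2\left[l(l+1)k^2-2s^2k'^2\right].$$

We fix $l$ so that this is positive. Below we choose $\varepsilon$ small, independently of $R$. We then fix $R$ so large that
$$S=S_\xi+(2R+1)^3S_U>0 .\tag{19}$$

### B. The potential

Let $u=(|\Phi_y|)_y$ and $\bar u(x)=(U(x-y))_y$. The position $x$ can be recovered from $\bar u(x)$. Indeed, $U$ is a smooth function of $r^2$ with nonzero derivative. (If $U''(0)$ vanished, $U$ would be constant.) So $r^2=\Theta(U)$ for a smooth function $\Theta$ on $(0,\infty)$. The map
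$$P_i(u)=\tfrac12\left[1+\Theta(u_0)-\Theta(u_{e_i})\right]$$
then satisfies $P(\bar u(x))=x$.

Let $0\le\kappa(u)\le1$ be smooth, compactly supported in $(0,\infty)^K$, and equal to one near $\bar u(\overline{\mathcal C})$. Let $\zeta(x)\ge0$ be smooth and positive exactly on $\mathcal C$. We add a neutral multiplet $\chi\in\mathbb R^{2l+1}$ and define, with $P=P(u)$,
$$\begin{aligned}V={}&\sum_yV_0(\Phi_y)+\kappa\,\big[w(P)+\Delta\xi(P)\cdot(\chi-\xi(P))\big]\\&+\frac\lambda2\Big[|\chi-\kappa\,\xi(P)|^2+\kappa\,\zeta(P)\,|u-\bar u(P)|^2\Big].\end{aligned}\tag{20}$$
This potential is smooth and U(1)$^K$-invariant. Outside the support of $\kappa$ it equals $\sum V_0+\frac\lambda2|\chi|^2$, so all fields are massive.

Near the configuration $u=\bar u(x)$, $\chi=\xi(x)$ we may replace $\kappa$ by one, since $w,\xi,\zeta$ vanish outside $\mathcal C$. On this configuration the second line of (20) vanishes to second order. The bracket in the first line has $\chi$-derivative $\Delta\xi$, and its $P$-derivative is zero by (18). The configuration is thus an exact solution. Its stress tensor is the sum of $T^\xi$ and the stress tensors of the balls, so $d_1>0$ by (19).

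We also check that $V>0$ when $u$ lies in the compact support of $\kappa$. Minimizing over $\chi$ gives
$$V\ge G(u)-\frac{\rm const}\lambda+\frac\lambda2\,\kappa\,\zeta(P)|u-\bar u(P)|^2,$$
where $G=\sum V_0+\kappa w(P)-\kappa(1-\kappa)\Delta\xi(P)\cdot\xi(P)$.

Where the last term of this bound vanishes, either $G=\sum V_0>0$, or $u=\bar u(x)$ with $x\in\mathcal C$. In the latter case $G\ge\min_{r\le1}V_0(U(r))-C\varepsilon$, which is positive for small $\varepsilon$. By compactness, $V>0$ for large $\lambda$.

### C. Proof of stability

**Step 1.** The added terms in (20) have zero $u$-derivative on the solution. Imaginary variations of the $\Phi_y$ therefore decouple and are governed by $L_-\ge0$. Their only zero modes are the $K$ phase rotations.

For real variations $\delta u=\eta$ and $\delta\chi=\nu$, put $X=P'(\bar u)\eta$. The second variation (3) is $\mathcal E_\lambda=\sum_yh_y[\eta_y]+\mathcal B+\lambda\mathcal P$. Here $h_y$ is the form $h$ centered at $y$, and
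$$\mathcal B=\int\Big[|\nabla\nu|^2+(X\cdot\nabla\Delta\xi)\cdot(2\nu-X\cdot\nabla\xi)\Big],$$
$$\mathcal P=\int\Big[|\nu-X\cdot\nabla\xi|^2+\zeta\,|\eta-X\cdot\nabla\bar u|^2\Big].$$
The six rigid motions are zero modes for every $\lambda$, and may be subtracted from any variation.

**Step 2.** Suppose $\mathcal P=0$, so that $\nu=X\cdot\nabla\xi$ everywhere and $\eta=X\cdot\nabla\bar u$ in $\mathcal C$. We claim that
$$\sum_yh_y\ge c\int_{\mathcal C}|{\rm sym}\,\nabla X|^2,\tag{21}$$
with $c$ independent of $R$.

Let $t_y$ be the minimizer in (17) for $\eta_y$, and put $v_y=(X-t_y)\cdot(x-y)$. On a unit lattice cube with vertex $y$, the function $v_y$ differs from $\eta_y-t_y\cdot\nabla U(x-y)$ by a fixed smooth nonzero factor. So $h_y$ controls its squared $H^1$ norm there.

Translate the cube to $[0,1]^3$. The definition of $v_y$ gives
$$X_i=v_0-v_{e_i}+(\mathsf Ax+\mathsf b)_i$$
with a constant matrix $\mathsf A$ and a constant vector $\mathsf b$. Inserting this in $v_0$ yields
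$$x\cdot\mathsf Ax+(\mathsf b-t_0)\cdot x=v_0-\sum_ix_i(v_0-v_{e_i}).$$
The coefficients of a quadratic polynomial are bounded by its $L^2$ norm on the cube. So the four functions $v_y$ control ${\rm sym}\,\mathsf A$, and with it ${\rm sym}\,\nabla X$. Summing over the cubes proves (21).

**Step 3.** After subtraction of a suitable rigid motion, Korn's inequality bounds $\int_{\mathcal C}|\nabla X|^2$ by a multiple of $\int_{\mathcal C}|{\rm sym}\,\nabla X|^2$. By scaling, its constant does not depend on $R$.

The form $\mathcal B$ is the Hessian of
$$\int\left[\tfrac12|\nabla\chi|^2+w(P)+\Delta\xi(P)\cdot(\chi-\xi(P))\right]$$
at its critical point $(P,\chi)=(x,\xi)$. For $\nu=X\cdot\nabla\xi$ it is therefore given by (8), with $T^\xi$ and $\mathcal F^\xi$ in place of $T$ and $\mathcal F$. Thus $|\mathcal B|\le C\varepsilon\int_{\mathcal C}|\nabla X|^2$.

For small $\varepsilon$, independent of $R$, it follows that $\mathcal E_\lambda\ge\frac12\sum h_y$ whenever $\mathcal P=0$. If in addition $\mathcal E_\lambda=0$, then $X$ is rigid in $\mathcal C$ by (21). Subtract this motion. Each $\eta_y$ is then a translation mode which vanishes in $\mathcal C$, and so vanishes everywhere. Hence on $\mathcal P=0$ the form is strictly positive, apart from rigid motions.

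**Last step.** Suppose there were $\lambda_j\to\infty$ and variations $\Psi_j$ of unit $H^1$ norm, orthogonal to the rigid motions, with $\mathcal E_{\lambda_j}[\Psi_j]\le0$. Then $\mathcal P[\Psi_j]\to0$ and $\mathcal E_1[\Psi_j]\le0$.

The form $\mathcal E_1$ is the square of an equivalent $H^1$ norm plus weakly continuous terms. A weak limit $\Psi$ of a subsequence therefore satisfies $\mathcal P[\Psi]=0$ and $\mathcal E_1[\Psi]\le0$. By Step 3, $\Psi=0$. The weakly continuous terms then tend to zero, so $\mathcal E_1[\Psi_j]>0$ for large $j$, a contradiction.

For large $\lambda$ the second variation is thus positive, except on translations, rotations and phase rotations. This proves (C).

## VI. Conclusions

The sum rule (11) derives the sign of $d_1$ directly from classical stability. It extends the theorem of Mai and Schweitzer to stable $Q$-balls of any shape, with any number of fields and up to two charges. For these it gives the bound $d_1<-\frac5{18}Q^2$, or $D<-\frac29Q^2$, independently of the potential.

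The two constructions limit further extensions. The theorem of [3] holds for all radial solutions of the sextic model, but it fails for general finite energy solutions of that model. With many charges, even classical stability does not fix the sign, although all fields are scalar and all forces have short range.

We have not determined the smallest number of charges for which a stable $Q$-ball can have $d_1\ge0$. By (A) and (C), it is finite and at least three. The best constant in (1), and the effect of quantum fluctuations, also remain open.

## Appendix A: Construction of the field in Eq. (13)

This is the Lyapunov–Schmidt reduction used in [16,17]. The centers are at least $\ell-O(1)$ apart. Counting them in shells of width $\ell$ shows that, for $\beta=\frac12$ or $1$,
$$\sum_{|x-y_a|\ge t}e^{-\beta|x-y_a|}\le C(1+t/\ell)^3e^{-\beta t}.\tag{A1}$$
The weight $\Xi=\sum_ae^{-|x-y_a|/2}$ is thus bounded, and it satisfies $(-\Delta+1)\Xi\ge\frac34\Xi$. Put $\|\psi\|=\sup|\psi|/\Xi$, $\phi_0=\sum\sigma_aU_a$ and $\mathsf L=-\Delta+W''(\phi_0)$.

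We first show that solutions of
$$\mathsf L\psi=j+\sum c_a\cdot Z_a,\qquad\int\psi Z_a=0$$
with $\|\psi\|<\infty$ obey
$$\|\psi\|+\|\nabla\psi\|+\max|c_a|\le C\|j\| .\tag{A2}$$

Testing with $\nabla U_a$, and using $\int|\mathsf L\nabla U_a|=o(1)$, gives $\max|c_a|\le C\|j\|+o(1)\|\psi\|$. Outside balls of a fixed large radius about the centers, $W''(\phi_0)\ge\frac34$ and $\mathsf L\Xi\ge\frac12\Xi$. The maximum principle then bounds $\|\psi\|$ by a constant times the sum of $\|j\|$ and the maximum of $|\psi|$ on these balls.

If the bound on $\|\psi\|$ failed, there would be a sequence with $\ell\to\infty$, $\|\psi\|=1$ and $\|j\|\to0$. On one of the balls, the maximum of $|\psi|$ would stay bounded below. Centering there and passing to the limit gives a nonzero, exponentially decaying solution of $L_+\psi=0$ which is orthogonal to $Z$. This contradicts the description of $\ker L_+$ in Sec. II C. Interior elliptic estimates give the gradient bound, which completes the proof of (A2).

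For each configuration, $(-\Delta+1)^{-1}(W''(\phi_0)-1)$ is compact in the weighted norm. By the Fredholm alternative, (A2) also gives existence for the linear problem.

For $\phi=\phi_0+\psi$, Eq. (13) is this linear problem with
$$j=\sum_a\sigma_aW'(U_a)-W'(\phi_0)+O(\psi^2).$$
Since $W'$ is an odd polynomial, the part independent of $\psi$ is bounded by $C\sum_{a\ne b}U_aU_b\sum_cU_c$. In $\mathcal V_a$ we have $U_aU_b\le Ce^{-r_{ab}}$ and $U_b\le Ce^{-r_{ab}/2}$ for $b\neq a$. By (A1), this part therefore has norm $O(e^{-\ell})$.

The contraction principle yields a unique small solution, with
$$|\psi|+|\nabla\psi|\le Ce^{-\ell}\,\Xi .\tag{A3}$$
It depends continuously on the centers. By uniqueness it inherits their symmetries.

## Appendix B: Proof of Eq. (14)

Let $\varrho$ be the distance to the nearest center. Eqs. (A1) and (A3) give
$$|T|\le C(1+\varrho)^6\left(e^{-2\varrho}+e^{-2\ell-\varrho}\right).\tag{B1}$$
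On $\Gamma_{ab}$ we have $\varrho=|x-y_a|\ge r_{ab}/2$, and the area element of the bisecting plane is $2\pi\varrho\,d\varrho$. The region $\varrho\ge t$ therefore contributes at most
$$Ct^8\left(e^{-2t}+e^{-2\ell-t}\right)\tag{B2}$$
to either integral in (14).

For an unlinked pair take $t=r_{ab}/2$. By (12), the bound (B2) is at most
$$Ce^{-1.03\ell}e^{-r_{ab}/20}\le C\delta^2f(\ell)e^{-g_{ab}},$$
as required.

For a linked pair take $t=0.52\,\ell$, so that (B2) is $O(e^{-1.03\ell})$. Consider the remaining disc $|x-y_a|\le0.52\,\ell$ in the bisecting plane. No third center is linked to both $a$ and $b$, so by (12) every third center is at least $0.58\,\ell$ from the disc. The disc thus lies in $\Gamma_{ab}$. On it,
$$\phi=(\sigma_aG_a+\sigma_bG_b)+O(e^{-0.58\ell}),\qquad G(r)=c_\infty e^{-r}/r,\quad G_a=G(|x-y_a|),$$
and the same holds for the gradient.

Up to $O(e^{-1.08\ell})$, we may therefore replace $T$ on the disc by the stress tensor of $\sigma_aG_a+\sigma_bG_b$ in the free theory $W=\frac12\phi^2$. Extending its integral to the whole plane again costs $O(e^{-1.03\ell})$.

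By symmetry, the traction of this free field is normal to the plane. With $s=r_{ab}$, its normal component is
$$\frac{s^2G'^2}{2\varrho^2}\quad(\sigma_a=-\sigma_b),\qquad\frac{s^2G'^2}{2\varrho^2}-2(G'^2+G^2)\quad(\sigma_a=\sigma_b).$$
The required integrals are elementary:
$$\int_{s/2}^\infty\frac{s^2G'^2}{2\varrho^2}\,2\pi\varrho\,d\varrho=f(s),\qquad\int_{s/2}^\infty2(G'^2+G^2)\,2\pi\varrho\,d\varrho=2f(s).$$
The flux is thus $-\sigma_a\sigma_bf(s)\,n_{ab}$. Since $(x-y_a)\cdot n_{ab}=s/2$ on the plane, both formulas in (14) follow.
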